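\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\IH{{\mathbb H}}
\newcommand\cC{{\mathcal C}}
\newcommand\cP{{\mathcal P}}
\newcommand\be{\beta}
\newcommand\la{\lambda}
\newcommand\ep{\epsilon}
\newcommand\ssm{\smallsetminus}
\newcommand\ov{\overline}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\type}{type}

\begin{document}

\title{Double eta polynomials and torus fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N15; Secondary 05E05, 14M15}

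\begin{abstract}
We give a short proof of Tamvakis's theorem that the double eta
polynomials represent the equivariant Schubert classes on even
orthogonal Grassmannians. The residue theorem computes the values of
these polynomials at the torus fixed points. The correction terms which
are special to type D cancel the residues at the origin, and the
remaining residues exhibit the vanishing property that characterizes a
Schubert class.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Fix integers $n\geq k\geq 1$, put $d:=n-k$, and let $\OG=\OG(n-k,2n)$ be
the variety of $d$-dimensional subspaces of $\C^{2n}$ which are isotropic
for a nondegenerate symmetric form. Tamvakis \cite{T1} proved that the
torus-equivariant Schubert classes on $\OG$ are represented by his {\em
double eta polynomials}, extending the Giambelli formula of Buch, Kresch,
and Tamvakis \cite{BKT2}. We derive this theorem from a single residue
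computation. We first recall the objects in its statement.

A partition $\la$ is {\em $k$-strict} if its parts greater than $k$ are
distinct; the number of these parts is $\ell_k(\la)$. A {\em typed}
$k$-strict partition also carries a label $\type(\la)$, which is $1$ or
$2$ if some part equals $k$, and $0$ if none does. Let $\cP(k,n)$ consist
of those which fit in an $(n-k)\times(n+k-1)$ rectangle. Let $\wt{W}_n$
be the group of signed permutations of $\{1,\ldots,n\}$ with an even
number of negative entries. As in \cite{BKT2, T1}, we identify $\cP(k,n)$
with the set of elements
\[
w_\la=(w_1,\ldots,w_k,v_1,\ldots,v_d)\in\wt{W}_n \quad\text{with}\quad
|w_1|<w_2<\cdots<w_k, \quad v_1<\cdots<v_d,
\]
by the rule
\begin{equation}
\label{lav}
\la_j=\begin{cases}
k-1+|v_j| & \text{if $v_j<0$},\\
\#\{p\leq k \,:\, |w_p|>v_j\} & \text{if $v_j>0$}.
\end{cases}
\end{equation}
The type is $0$, $1$, or $2$ according as $|w_1|=1$, $w_1>1$, or
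$w_1<-1$. This is compatible with the inclusion
$\wt{W}_n\subset\wt{W}_{n+1}$ which appends the entry $n+1$. Put
\[
\cC(\la):=\{(i,j) \,:\, i<j,\ v_i+v_j<0\}, \qquad
\be_j:=\begin{cases} v_j+1 & \text{if $v_j<0$},\\
v_j & \text{if $v_j>0$}.\end{cases}
\]

Let $\Z[b]:=\Z[\wt{b}_k,b_1,b_2,\ldots]$, graded by the subscripts, and
let $t=(t_1,t_2,\ldots)$ be variables of degree one. With $b_0:=1$ and
$b_p:=0$ for $p<0$, set
\[
c_p:=b_p \ \ (p<k), \qquad c_k:=b_k+\wt{b}_k, \qquad
c_p:=2b_p \ \ (p>k), \qquad \xi:=b_k-\wt{b}_k.
\]
Write $c(u):=\sum_p c_pu^p$, and define $c_p^{\pm r}$ for $r\geq 0$ by
\[
\sum_p c_p^ru^p = c(u)\prod_{i=1}^r(1+t_iu)^{-1}, \qquad
\sum_p c_p^{-r}u^p = c(u)\prod_{i=1}^r(1-t_iu).
\]
For $r\in\{0,1\}$, let $a_p^r:=c_p^r-\frac12c_p$,
$b_k^r:=a_k^r+\frac12\xi$, and $\wt{b}_k^r:=a_k^r-\frac12\xi$.

For $i<j$, the operator $R_{ij}$ adds $1$ to the $i$th entry of an integer
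sequence and subtracts $1$ from its $j$th entry. A {\em raising operator}
$R$ is a monomial in the $R_{ij}$. It {\em involves} the two indices of
each of its factors $R_{ij}$, and $\mathrm{supp}_m(R)$ is the set of
indices of those factors which have $j<m$.

\begin{defn}[{\cite[Def.\ 1]{T1}}]
\label{etadef}
Given a typed $k$-strict partition $\la$ of length $\ell$, put
$m:=\ell_k(\la)+1$ and expand
\begin{equation}
\label{kappa}
\prod_{i<j\leq\ell}(1-R_{ij})
\prod_{(i,j)\in\cC(\la),\ j\leq\ell}(1+R_{ij})^{-1}=\sum_R\kappa_R\,R.
\end{equation}
For each $R$, let $\nu:=R\la$ and let $R\star\wh{c}^{\,\be}_\la$ be the
product of the following factors, one for each $j\leq\ell$.
\begin{itemize}
\item[(i)] If $\type(\la)>0$ and $j=m$, the factor is $a^{\be_m}_{\nu_m}$
when $R$ involves $m$. When it does not, the factor is $b_k^{\be_m}$ for
type $1$ and $\wt{b}_k^{\be_m}$ for type $2$.
\item[(ii)] In all other cases the factor is $c^{\be_j}_{\nu_j}$, to which
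one adds $(-1)^j\xi\prod_{i=1}^{\nu_j-k}(-t_i)$ if
$j\notin\mathrm{supp}_m(R)$ and $\be_j=k-\nu_j<0$.
\end{itemize}
The {\em double eta polynomial} is
$H_\la=H_\la(c\,|\,t):=
2^{-\ell_k(\la)}\sum_R\kappa_R\,R\star\wh{c}^{\,\be}_\la$.
\end{defn}

A term vanishes if $\nu$ has a negative entry. So the sum is finite, and
it is unchanged if we enlarge $\ell$ by appending zeros to $\la$. It is
homogeneous of degree $|\la|$.

Let $I:=\{-n,\ldots,-1,1,\ldots,n\}$, and let $\{e_q\}_{q\in I}$ be a
basis of $\C^{2n}$ with $(e_q,e_{q'})=\delta_{q,-q'}$. Denote by $T_n$ and
$B_n$ the diagonal and upper triangular subgroups of $\SO_{2n}(\C)$. We
make $\HH^*_{T_n}(\OG)$ a $\Z[t]$-algebra by letting $t_i$ act as the
equivariant Chern class $c_1^T(\C e_i)$ for $i\leq n$, and as zero for
$i>n$. Thus $e_q$ has weight $t_q$ for all $q\in I$, where $t_{-i}:=-t_i$.
For $\la\in\cP(k,n)$, the Schubert cell $X_\la^\circ$ is the $B_n$-orbit of
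$\langle e_{v_1},\ldots,e_{v_d}\rangle$. Its closure $X_\la$ has
codimension $|\la|$ and defines a class $[X_\la]^{T_n}$.

The embeddings $\Sigma\mapsto\Sigma\oplus\C e_{n+1}$ make the rings
$\HH^*_{T_n}(\OG(n-k,2n))$ into an inverse system. The stable equivariant
cohomology ring $\IH_T(\OG_k)$ is the $\Z[t]$-algebra, in the graded
inverse limit, which has the classes $\tau_\la:=\varprojlim\,[X_\la]^{T_n}$
as a basis. Finally, $B^{(k)}$ is the quotient of $\Z[b]$ by the relations
\begin{equation}
\label{rels}
b_p^2+\sum_{i=1}^p(-1)^ib_{p+i}c_{p-i}=0 \ \ (p>k), \qquad
b_k\wt{b}_k+\sum_{i=1}^k(-1)^ib_{k+i}b_{k-i}=0.
\end{equation}

\begin{thm}[{Tamvakis \cite[Thm.\ 1]{T1}}]
\label{mainthm}
The $H_\la(c\,|\,t)$, indexed by all typed $k$-strict partitions $\la$,
are a $\Z[t]$-basis of $B^{(k)}[t]$, and $H_\la\mapsto\tau_\la$ defines an
isomorphism $\pi:B^{(k)}[t]\to\IH_T(\OG_k)$ of graded $\Z[t]$-algebras.
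For each $n$, the induced homomorphism
\[
\pi_n:B^{(k)}[t]\to\HH^*_{T_n}(\OG(n-k,2n))
\]
is surjective, with $\pi_n(H_\la)=[X_\la]^{T_n}$ for $\la\in\cP(k,n)$ and
$\pi_n(H_\la)=0$ for all other $\la$.
\end{thm}

The proof in \cite{T1} begins with Kazarian's formula \cite{Ka} for the
class of a point and descends by left divided differences, as
\cite{IM, TW} do in the symplectic case. It has to follow
Definition~\ref{etadef} through seven kinds of covering relations, two of
which need a further cancellation argument, and it quotes a basis theorem
from \cite{BKT1}. Anderson and Fulton \cite{AF1} approach eta polynomials
through a larger family of degeneracy loci, which they resolve in towers of
projective bundles; see also \cite[App.\ A]{T2}, which disputes several of
their statements.

We evaluate $H_\la$ directly at each torus fixed point. Replacing $R_{ij}$
by $z_i/z_j$ turns the value into an iterated contour integral, and the
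point of this paper is that {\em all the terms containing $\xi$ in
Definition~\ref{etadef} serve to cancel the residues at $z_j=0$}. What is
left is a sum of explicit products (Proposition~\ref{locprop}). The sum has
one term at the fixed point indexed by $\la$, and no terms at the fixed
point indexed by any other $\mu$ with $|\mu|\leq|\la|$. These two facts
identify $[X_\la]^{T_n}$. We need no divided differences, resolutions, or
Pieri rule, and no previously known Giambelli formula or basis of
$B^{(k)}$. The geometric input consists of the Schubert basis and the
formal properties of Chern and Euler classes; see \cite{AF2} for
background.

The general strategy is well known. Schubert classes were identified by
their vanishing by Knutson and Tao \cite{KT} in type A, and by Ikeda
\cite{I} and Ikeda and Naruse \cite{IN} for maximal isotropic
Grassmannians. The last two papers, which rest on Ivanov's interpolation
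$P$- and $Q$-functions \cite{Iv}, are the closest to ours in method. The
specializations we use are those of the localization map of \cite{IMN}.
The passage from raising operators to a sum over orderings is modelled on
the two classical formulas for Hall--Littlewood functions \cite[III.2]{M},
and iterated residues are related to sums over fixed points in
\cite{BS, Z}.

Section~\ref{fixed} collects what we need about fixed points.
Section~\ref{etasec} contains the residue computation, and
Section~\ref{proofsec} deduces Theorem~\ref{mainthm}.

\section{Torus fixed points on $\OG$}
\label{fixed}

An {\em index set} is a $d$-element subset $S$ of $I$ which contains no
pair $\{q,-q\}$. The $T_n$-fixed points of $\OG$ are the subspaces
$\langle e_s : s\in S\rangle$ for index sets $S$, and $\gamma|_S$ denotes
the restriction of a class $\gamma$ to such a point. The map
$\la\mapsto V(\la):=\{v_1,\ldots,v_d\}$ is a bijection from $\cP(k,n)$ onto
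the index sets. In this section and the next, we fix $\la\in\cP(k,n)$ and
put $V:=V(\la)$.

Let $\preceq$ be the partial order on $I$ which agrees with $\leq$, except
that $-1$ and $1$ are incomparable. For $1\leq j\leq d$, define
\begin{gather*}
N_j:=\{q\in I \,:\, q\not\preceq v_j\}, \qquad
D_j:=\{i\leq j \,:\, -v_i\in N_j\},\\
A_j:=N_j\ssm\{v_{j+1},\ldots,v_d,-v_1,\ldots,-v_j\}.
\end{gather*}
Thus $N_j$ consists of all $q>v_j$, together with $-1$ when $v_j=1$. An
index $i<j$ lies in $D_j$ exactly when $(i,j)\in\cC(\la)$. The index $j$
lies in $D_j$ exactly when $v_j\leq 1$, and then $D_j=\{1,\ldots,j\}$.

\begin{lemma}
\label{diaglem}
We have $|A_j|=\la_j$, and hence
\begin{equation}
\label{count}
|N_j|=\la_j+(d-j)+|D_j|.
\end{equation}
Moreover,
$[X_\la]^{T_n}|_V=\prod_{j=1}^d\prod_{q\in A_j}(t_q-t_{v_j})\neq 0$.
\end{lemma}

\begin{proof}
The set $A_j$ consists of those members of the list
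\begin{equation}
\label{list}
\pm w_1,\ldots,\pm w_k,\ -v_{j+1},\ldots,-v_d
\end{equation}
which exceed $v_j$. If $v_j>0$, these are the $|w_p|$ greater than $v_j$.
If $v_j<0$, they are the $k$ numbers $|w_p|$ and one further number of
each absolute value less than $|v_j|$. So $|A_j|=\la_j$ by (\ref{lav}).

The tangent space to $\OG$ at $\Sigma=\langle e_v : v\in V\rangle$ is an
extension of $\wedge^2\Sigma^*$ by $\Hom(\Sigma,\Sigma^\perp/\Sigma)$. Its
weights are the distinct roots $t_q-t_{v_j}$, for $1\leq j\leq d$ and $q$
in (\ref{list}). Those tangent to the orbit $X_\la^\circ$ are the roots of
$B_n$, namely the ones with $q<v_j$. Since $X_\la^\circ$ is smooth and open
in $X_\la$, the restriction $[X_\la]^{T_n}|_V$ is the product of the
others.
\end{proof}

The next lemma is standard.

\begin{lemma}
\label{uniqlem}
If $\gamma\in\HH^{2p}_{T_n}(\OG,\Q)$ satisfies $\gamma|_{V(\mu)}=0$ for all
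$\mu\in\cP(k,n)$ with $|\mu|\leq p$, then $\gamma=0$.
\end{lemma}

\begin{proof}
Write $\gamma=\sum_{|\mu|\leq p}f_\mu[X_\mu]^{T_n}$ with
$f_\mu\in\Q[t_1,\ldots,t_n]$. If $\gamma\neq0$, choose $\mu$ with
$f_\mu\neq0$ and $|\mu|$ minimal. The boundary of a cell is a union of
cells of larger codimension, so the fixed point in $X_\mu^\circ$ lies on no
other Schubert variety occurring in $\gamma$. Hence
$\gamma|_{V(\mu)}=f_\mu\,[X_\mu]^{T_n}|_{V(\mu)}\neq0$, a contradiction.
\end{proof}

A {\em $V$-ordering} of an index set $S$ is an enumeration
$(s_1,\ldots,s_d)$ of its elements such that $s_j\preceq v_j$ for all $j$.
The only $V$-ordering of $V$ is $(v_1,\ldots,v_d)$. For a symplectic
counterpart of the following count, see \cite[\S 2]{D}.

\begin{lemma}
\label{monolem}
If $\mu\neq\la$ and $S=V(\mu)$ has a $V$-ordering, then $|\mu|>|\la|$.
\end{lemma}

\begin{proof}
For an arbitrary $d$-element subset $U$ of $I$, let
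\[
f(U):=\#\{(u,q)\in U\times I : q>u\}
-\#\{(u,u')\in U\times U : u\leq u',\ u+u'<0\}.
\]
By (\ref{count}) we have $f(V)=\sum_j(|N_j|-|D_j|)=|\la|+\binom d2$, and
likewise $f(S)=|\mu|+\binom d2$. A {\em step} replaces some $u\in U$ by its
predecessor in $(I,\leq)$, provided that the latter is not in $U$. It
raises the first count by one. It raises the second count by one if
$-u\in U$ or if $u=1$ (these cases exclude each other), and otherwise
leaves it unchanged. So no step decreases $f$, and a step increases $f$
whenever $U$ is an index set and $u\neq1$.

The $j$th smallest element of $S$ is at most $v_j$. We can therefore pass
from $V$ to $S$ by steps, lowering $v_1$ as far as needed, then $v_2$, and
so on. The first step increases $f$ unless it replaces some $v_j=1$ by
$-1$. In that case it yields an index set $V'$ with only $j-1$ elements
$\preceq 1$. Then $V'$ has no $V$-ordering, so $V'\neq S$, and the second
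step increases $f$ because $1\notin V'$.
\end{proof}

\section{Double eta polynomials and residues}
\label{etasec}

\subsection{A uniform expression for $H_\la$}

For $1\leq j\leq d$ and $p\in\Z$, define $g_{j,p}$ and $\ep_j$ by
\[
(g_{j,p},\ \ep_j):=\begin{cases}
\bigl(\frac12c_p^{\be_j},\ \
\frac12(-1)^j\,\xi\prod_{i=1}^{|v_j|-1}(-t_i)\bigr)
& \text{if $v_j<0$},\\[3pt]
\bigl(a_p^1,\ \ \frac12(-1)^{j-1}\xi\bigr) & \text{if $v_j=1$},\\[3pt]
\bigl(c_p^{\be_j},\ \ 0\bigr) & \text{if $v_j>1$}.
\end{cases}
\]
Let $\delta_j(R):=0$ if $R$ involves $j$, and $\delta_j(R):=1$ otherwise.
From now on we take $\ell=d$ in Definition~\ref{etadef}.

\begin{lemma}
\label{uniflem}
We have
\begin{equation}
\label{unif}
H_\la=\sum_R\kappa_R\prod_{j=1}^d
\bigl(g_{j,(R\la)_j}+\delta_j(R)\,\ep_j\bigr),
\end{equation}
and this polynomial lies in $\Z[b,t]$.
\end{lemma}

\begin{proof}
Fix $R$, put $\nu:=R\la$, and compare the $j$th factors.

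The indices with $v_j\leq-2$ are those with $j<m$, and each of them absorbs
one factor $\frac12$ from $2^{-\ell_k(\la)}$. Here $\be_j=k-\la_j<0$, so
the extra term in (ii) is present exactly when
$j\notin\mathrm{supp}_m(R)$ and $\nu_j=\la_j$. The first condition implies
that no factor of $R$ lowers the $j$th entry. Hence the two conditions
together say that $R$ does not involve $j$.

An index with $v_j=\pm1$ exists exactly when $\type(\la)>0$, and then
$j=m$. The factor in (i) is
$a^{\be_m}_{\nu_m}+\frac12\delta_m(R)\,\mathrm{sgn}(w_1)\,\xi$. As $w_\la$
has an even number of negative entries, $\mathrm{sgn}(w_1)$ equals $(-1)^m$
if $v_m=-1$ and $(-1)^{m-1}$ if $v_m=1$. Since $a_p^0=\frac12c_p^0$, this
agrees with (\ref{unif}). If $v_j>1$, then $\be_j>0$ and there is no extra
term. This proves (\ref{unif}).

Only a factor with $v_j\leq1$ can have a denominator, and the denominator
is at most $2$. If $R$ contains some $R_{ij}$ with $i<j$, then
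$(i,j)\in\cC(\la)$, and this pair contributes a factor $\pm2$ to
$\kappa_R$; different $j$ use different pairs. If not, then
$\nu_j\geq\la_j$, so every $c_p$ which is halved in $g_{j,\nu_j}$ has
$p\geq k$. For $p>k$ we have $\frac12c_p=b_p$. The case $p=k$ occurs only
when $\delta_j(R)=1$, and then $\ep_j$ converts $\frac12c_k$ into
$\frac12(c_k\pm\xi)\in\{b_k,\wt{b}_k\}$.
\end{proof}

\subsection{A localization formula}

The ring $\Q[b,t]$ is freely generated over $\Q[t]$ by
$\xi,c_1,c_2,\ldots$. For an index set $S$, let $f\mapsto f|_S$ be the
homomorphism $\Q[b,t]\to\Q[t_1,\ldots,t_n]$ which fixes $t_1,\ldots,t_n$,
kills the other $t_i$, and satisfies
\begin{equation}
\label{spec}
c(u)|_S=\frac{\prod_{i=1}^n(1+t_iu)}{\prod_{s\in S}(1+t_su)}, \qquad
\xi|_S=\frac{t_1\cdots t_n}{\prod_{s\in S}t_s}.
\end{equation}
Let $\theta_j:=1$ if $v_j\leq1$, and $\theta_j:=0$ otherwise. Since
$\sum_pa_p^1u^p=\frac12c(u)\frac{1-t_1u}{1+t_1u}$, the three cases in the
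definition of $g_{j,p}$ and $\ep_j$ now become one:
\begin{equation}
\label{gspec}
\sum_p g_{j,p}|_S\,u^p=
\frac{1}{2^{\theta_j}}\,
\frac{\prod_{q\in N_j}(1+t_qu)}{\prod_{s\in S}(1+t_su)}, \qquad
\ep_j|_S=\frac{(-1)^j\theta_j}{2}\,
\frac{\prod_{q\in N_j}t_q}{\prod_{s\in S}t_s}.
\end{equation}

\begin{prop}
\label{locprop}
For every index set $S$, we have
\begin{equation}
\label{loc}
H_\la|_S=\sum_{(s_1,\ldots,s_d)}\ \prod_{j=1}^d\
\frac{\prod_{q\in N_j}(t_q-t_{s_j})}
{\prod_{i>j}(t_{s_i}-t_{s_j})\,\prod_{i\in D_j}(t_{-s_i}-t_{s_j})},
\end{equation}
summed over the $V$-orderings of $S$.
\end{prop}

\begin{proof}
Both sides are rational functions of $t$, so we may take the $t_i$ to be
real numbers with $0<t_1<\cdots<t_n$. The $t_q$ for $q\in I$ are then
distinct and nonzero. We omit the symbol $|_S$ throughout.

We first write $H_\la$ as an iterated integral. By (\ref{gspec}) and
(\ref{count}), for $|z|>t_n$ we have
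\begin{equation}
\label{Geq}
G_j(z):=\sum_pg_{j,p}\,z^{\la_j-1-p}
=\frac{z^{j-1-|D_j|}}{2^{\theta_j}}\,
\frac{\prod_{q\in N_j}(z+t_q)}{\prod_{s\in S}(z+t_s)}.
\end{equation}
Choose radii $t_n<\rho_1<\cdots<\rho_d$. Let the variable $z_j$ range over
the circle $|z|=\rho_j$ together with one extra isolated point $*$. For a
continuous function $\phi$ of $z_j$, put
\[
L_j\phi:=\frac{1}{2\pi\sqrt{-1}}\oint_{|z|=\rho_j}\phi(z)\,G_j(z)\,dz
\ +\ \ep_j\,\phi(*).
\]
Substitute for $R_{ij}$ the function which equals $z_i/z_j$ if neither
variable is $*$, and $0$ otherwise. A raising operator $R$ becomes a
product $\prod_j\phi_j(z_j)$, where $\phi_j(z)=z^{(R\la)_j-\la_j}$ on the
circle and $\phi_j(*)=\delta_j(R)$. Thus $L_j\phi_j$ is the $j$th factor in
(\ref{unif}). As $\rho_i<\rho_j$ for $i<j$, the series (\ref{kappa})
converges uniformly after the substitution, and we obtain
\begin{equation}
\label{integral}
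H_\la=L_d\cdots L_1\prod_{i<j}K_{ij}(z_i,z_j), \qquad
K_{ij}(y,z):=\begin{cases}
(z-y)/(z+y) & \text{if $i\in D_j$},\\
(z-y)/z & \text{if $i\notin D_j$},
\end{cases}
\end{equation}
with the convention that $K_{ij}=1$ when either argument is $*$.

We now apply $L_1,L_2,\ldots$ in turn. Suppose that $z_1,\ldots,z_{j-1}$
have been set equal to $-t_{s_1},\ldots,-t_{s_{j-1}}$, where the $s_i$ are
distinct elements of $S$ with $s_i\preceq v_i$. Let
$S':=S\ssm\{s_1,\ldots,s_{j-1}\}$. We claim that $L_j$ has the effect of
summing over the $s_j\in S'$ with $s_j\preceq v_j$, setting
$z_j=-t_{s_j}$, and replacing $\prod_{i<j}K_{ij}$ by the $j$th factor in
(\ref{loc}). That factor depends only on $s_1,\ldots,s_j$, so the claim
proves the proposition by induction.

The operator $L_j$ sends the product of the factors of (\ref{integral})
which contain $z_j$ to
\begin{equation}
\label{step}
\frac{1}{2\pi\sqrt{-1}}\oint_{|z|=\rho_j}\Phi(z)F(z)\,dz\ +\ \ep_j,
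\end{equation}
where $F(z):=\prod_{l>j}K_{jl}(z,z_l)$ and
\begin{align*}
\Phi(z)&:=G_j(z)\prod_{i<j}K_{ij}(-t_{s_i},z)\\
&\phantom{:}=\frac{\prod_{q\in N_j}(z+t_q)}
{(2z)^{\theta_j}\,\prod_{s\in S'}(z+t_s)\,
\prod_{i\in D_j,\,i<j}(z+t_{-s_i})}.
\end{align*}
The function $F$ is holomorphic on the disc $|z|\leq\rho_j$, and $F(0)=1$.
The roots of the denominator of $\Phi$ lie inside this disc, and they are
distinct because $S$ is an index set. They are of three kinds.

\smallskip
\noindent
(a) {\em The points $-t_{-s_i}$, for $i\in D_j$ and $i<j$.} We have
$-s_i\geq-v_i>v_j$, so $-s_i\in N_j$. The numerator vanishes too, and there
is no pole.

\smallskip
\noindent
(b) {\em The origin, when $\theta_j=1$.} In this case
$D_j=\{1,\ldots,j\}$, so $K_{ij}(-t_{s_i},0)=-1$ for every $i<j$. By
(\ref{Geq}) and (\ref{gspec}), the residue of $\Phi F$ at the origin is
\[
\frac{(-1)^{j-1}}{2}\,\frac{\prod_{q\in N_j}t_q}{\prod_{s\in S}t_s}
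=-\ep_j.
\]
It cancels the last term of (\ref{step}). When $\theta_j=0$, there is no
pole at the origin and $\ep_j=0$.

\smallskip
\noindent
(c) {\em The points $-t_{s_j}$, for $s_j\in S'$.} There is no pole if
$s_j\in N_j$. Otherwise $s_j\preceq v_j$, and since $2z=t_{-s_j}-t_{s_j}$
at this point, the residue of $\Phi F$ is $F(-t_{s_j})$ times the $j$th
factor in (\ref{loc}).

\smallskip
The claim follows from the residue theorem.
\end{proof}

\section{The proof of Theorem \ref{mainthm}}
\label{proofsec}

\subsection{The geometrization map}

Let $E'$ be the tautological bundle of rank $d$ on $\OG$, and let $E^+$ be
the trivial bundle with fiber $\langle e_1,\ldots,e_n\rangle$. We need the
Euler class which is special to type D (compare \cite{EG}), and it can be
constructed as follows. The real linear map
\[
\sum_{q\in I}x_qe_q\longmapsto\sum_{i=1}^n(x_i+\ov{x_{-i}})\,e_i
\]
commutes with the maximal compact subgroup of $T_n$, which has the same
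equivariant cohomology as $T_n$. On its kernel the quadratic form equals
$-2\sum_{i=1}^n|x_i|^2$, so the map is injective on isotropic subspaces. It
therefore embeds $E'$ in $E^+$. The quotient is an oriented real bundle of
rank $2k$, whose equivariant Euler class $\chi$ satisfies
$\chi\cdot c_d^T(E')=t_1\cdots t_n$.

Define a homomorphism of graded $\Q[t]$-algebras
\[
\pi_n:\Q[b,t]\to\HH^*_{T_n}(\OG,\Q), \qquad
\pi_n(c_p):=c_p^T(E^+-E'), \quad \pi_n(\xi):=\chi.
\]
Comparing with (\ref{spec}), we see that
\begin{equation}
\label{compat}
\pi_n(f)|_S=f|_S \quad
\text{for all $f\in\Q[b,t]$ and all index sets $S$}.
\end{equation}
By Lemma~\ref{uniqlem}, identities among classes may be checked at the
fixed points. The expressions (\ref{spec}) do not change when $(n,S)$ is
replaced by $(n+1,S\cup\{n+1\})$, so the $\pi_n$ are compatible with the
maps of the inverse system.

Furthermore, $c(u)c(-u)|_S=\prod_i(1-t_i^2u^2)$, where $i$ runs over the
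$k$ elements of $\{1,\ldots,n\}$ with $\pm i\notin S$. This polynomial in
$u$ has leading term $(-1)^k(\xi|_S)^2u^{2k}$. Taking the coefficient of
$u^{2p}$, we find that $\pi_n$ annihilates
\[
c_p^2+2\sum_{i=1}^p(-1)^ic_{p+i}c_{p-i} \ \ (p>k)
\quad\text{and}\quad
c_k^2-\xi^2+2\sum_{i=1}^k(-1)^ic_{k+i}c_{k-i}.
\]
These are four times the left hand sides in (\ref{rels}). Hence $\pi_n$
induces a homomorphism $B^{(k)}[t]\to\HH^*_{T_n}(\OG,\Q)$. We will see
shortly that its image is the subring $\HH^*_{T_n}(\OG)$ of integral
classes.

\begin{remark}
The description of the cells in \cite{T1} depends on the parity of $n$. To
recover it, take $e_{-n},\ldots,e_n$ to be the standard basis used there,
with the two middle vectors exchanged when $n$ is odd. The exchange does
not alter $T_n$ or $B_n$. Our $\pi_n$ is then the map of
\cite[\S 4.1]{T1}, with $\chi=c_k^T(E_n-E')$, provided that $F_n$ is read
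as $\langle e_{-n},\ldots,e_{-1}\rangle$ in the formulas for the images of
$c_p$ and $t_1$.
\end{remark}

\subsection{The images of the double eta polynomials}

Let $\la\in\cP(k,n)$ and $V:=V(\la)$. For $S=V$, the sum (\ref{loc}) has the
single term with $s_j=v_j$ for all $j$. Its denominators cancel the factors
with $q\in N_j\ssm A_j$, so Lemma~\ref{diaglem} gives
\[
H_\la|_V=\prod_{j=1}^d\prod_{q\in A_j}(t_q-t_{v_j})=[X_\la]^{T_n}|_V.
\]
Now let $S=V(\mu)$, where $\mu\neq\la$ and $|\mu|\leq|\la|$. The sum
(\ref{loc}) is empty by Lemma~\ref{monolem}, so $H_\la|_S=0$. Also
$[X_\la]^{T_n}|_S=0$, since this fixed point does not lie on $X_\la$. By
(\ref{compat}), Lemma~\ref{uniqlem} applies to the difference of the two
classes, and we conclude that
\begin{equation}
\label{giambelli}
\pi_n(H_\la)=[X_\la]^{T_n}.
\end{equation}

If $\la\notin\cP(k,n)$, choose $n'>n$ with $\la\in\cP(k,n')$, and let $V$
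be its index set in rank $n'$. Let $S$ be any index set in rank $n$. Then
$S\cup\{n+1,\ldots,n'\}$ has no $V$-ordering, for otherwise $V$ would
contain $n+1,\ldots,n'$ and $w_\la$ would lie in $\wt{W}_n$.
Proposition~\ref{locprop} in rank $n'$, together with the compatibility of
$\pi_{n'}$ and $\pi_n$, shows that $\pi_n(H_\la)|_S=0$. Hence
$\pi_n(H_\la)=0$.

By Lemma~\ref{uniflem}, the $H_\la$ with a single part lie in $\Z[b,t]$ and
reduce at $t=0$ to the variables $\wt{b}_k,b_1,b_2,\ldots$. By induction on
the degree, they generate $\Z[b,t]$ as a $\Z[t]$-algebra. Their images are
integral classes, so $\pi_n$ maps $B^{(k)}[t]$ into $\HH^*_{T_n}(\OG)$. It
is surjective by (\ref{giambelli}).

\subsection{The basis theorem}

Fix a degree $p$, and let $M$ be the number of typed $k$-strict partitions
of $p$. This is also the number of monomials of degree $p$ in $\Z[b]$ which
are divisible neither by $b_k\wt{b}_k$ nor by any $b_r^2$ with $r>k$. These
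monomials span the degree $p$ part $B^{(k)}_p$ of $B^{(k)}$, by the usual
straightening argument (compare \cite{BKT1}). Indeed, (\ref{rels}) rewrites
any other monomial as an integer combination of monomials in which the sum
of the squares of the subscripts is larger, and this sum is at most $p^2$.

Take $n$ so large that all these partitions lie in $\cP(k,n)$. The
monomials give the first of two surjections
\[
\Z^M\longrightarrow B^{(k)}_p\longrightarrow\HH^{2p}(\OG,\Z)\cong\Z^M.
\]
The second is $\pi_n$ followed by the map to ordinary cohomology; by
(\ref{giambelli}), it sends $H_\la(c\,|\,0)$ to $[X_\la]$. A surjective
endomorphism of $\Z^M$ is bijective, so both maps are isomorphisms. Thus
the $H_\la(c\,|\,0)$ are a $\Z$-basis of $B^{(k)}$.

By homogeneity, $H_\la(c\,|\,t)-H_\la(c\,|\,0)$ is a $\Z[t]$-linear
combination of the $H_\mu(c\,|\,0)$ with $|\mu|<|\la|$. Therefore the
$H_\la(c\,|\,t)$ are a $\Z[t]$-basis of $B^{(k)}[t]$. The graded
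$\Z[t]$-algebra homomorphism $\pi:=\varprojlim\pi_n$ carries this basis to
the basis $\{\tau_\la\}$ of $\IH_T(\OG_k)$, and so is an isomorphism. This
proves Theorem~\ref{mainthm}. \qed

\end{document}
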